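# A short proof of the Alon–Kozma–Puder theorem, and Caputo's conjecture for hypergraphs with a common vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo conjectured that the interchange process and the random walk on a weighted hypergraph have the same spectral gap. Alon, Kozma and Puder gave a long, computer-assisted proof of this when every hyperedge consists of a fixed set $B$ and at most two further vertices. For $B\neq\emptyset$ we give a half-page proof that uses no induction, no octopus inequality and no computation. It also removes the bound on the number of further vertices: the conjecture holds whenever the hyperedges have a common vertex. The case $B=\emptyset$ is the theorem of Caputo, Liggett and Richthammer, and we include a short complete proof of it as well.

## 1. Introduction

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. For $A\subseteq[n]$, let $S_A\le S_n$ be the group of permutations that fix every point outside $A$. A *weighted hypergraph* is a family $w=(w_A)_{A\subseteq[n]}$ of non-negative numbers. Its *hyperedges* are the sets $A$ with $w_A>0$. In the group algebra $\mathbb R[S_n]$, put

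$$P_A=\frac1{|S_A|}\sum_{g\in S_A}g,\qquad U=\sum_A w_AP_A .$$

Suppose the weights sum to $1$. Place $n$ distinct balls on the vertices, choose $A$ with probability $w_A$, and permute the balls in $A$ uniformly at random. This is the *interchange process*, and its transition matrix is $U$ acting on the regular representation $\mathbb R[S_n]$. A single ball performs the *random walk*, whose transition matrix is $U$ acting on $\mathbb R^n$.

For arbitrary weights, let $\lambda_2^{\rm IP}$ and $\lambda_2^{\rm RW}$ be the second largest eigenvalues of these two operators, counted with multiplicity. Caputo conjectured that they are always equal. The main theorem of Alon, Kozma and Puder is the following.

**Theorem 1** ([1, Theorem 1.3]). *Suppose there is a set $B\subseteq[n]$ such that every hyperedge $A$ satisfies $B\subseteq A$ and $|A\setminus B|\le2$. Then $\lambda_2^{\rm IP}=\lambda_2^{\rm RW}$.*

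### Previous work

The case $B=\emptyset$ is Aldous' conjecture for weighted graphs. Caputo, Liggett and Richthammer [3] proved it by induction on $n$, using their *octopus inequality*. Cesi [5] simplified the proof of that inequality.

For $B\ne\emptyset$, the only earlier proof I know is the one in [1]. It runs the same induction with a generalized octopus inequality [1, Theorem 1.8]. That inequality is proved by squaring and then analysing the quartic coefficients case by case over Young diagrams. Several cases are settled by computer, one of them through the characteristic polynomial of a $136\times136$ matrix with polynomial entries. Zhu [8] recently reproved the octopus inequality and the other two generalized octopus inequalities of [1], but left open whether the same method reaches this one.

Caputo's conjecture is also known when $w_A$ depends only on $|A|$ [2], for certain tree-like hypergraphs, and when all hyperedges have size at least $n-1$ [1, §7]. The general conjecture is reported as open in [4].

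### What is new

**Theorem 2.** *If all hyperedges contain a common vertex, then $\lambda_2^{\rm IP}=\lambda_2^{\rm RW}$.*

Theorem 2 contains every case $B\ne\emptyset$ of Theorem 1, and it places no restriction on the sizes of the hyperedges. Its proof, in Section 3, embeds each nontrivial irreducible representation isometrically into vector-valued functions on $[n]$, without increasing the energy of any hyperedge. The only representation theory it needs is complete reducibility and Schur's lemma. The generalized octopus inequality of [1] is bypassed, and we do not reprove it.

For $B=\emptyset$, the paper [1] quotes the octopus inequality from [3]. To make the proof of Theorem 1 self-contained, Section 4 proves this case too. That section is a condensed form of known arguments, which are credited there.

## 2. Reformulation

All representations are real, finite-dimensional and orthogonal. Each is an orthogonal sum of irreducible ones. We use Schur's lemma in the following form: a self-adjoint operator that commutes with an irreducible representation is a scalar, because its eigenspaces are invariant.

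In any representation $V$ of $S_n$, the element $P_A$ acts as the orthogonal projection onto the $S_A$-fixed vectors. With $s=\sum_Aw_A$, define the energy

$$\mathcal E_w(f)=\langle f,(s-U)f\rangle=\sum_Aw_A\|f-P_Af\|^2 .$$

It is non-negative, and it vanishes on the constant vectors of $\mathbb R^n$ and of $\mathbb R[S_n]$. So in both representations, $s-\lambda_2$ is the minimum of $\mathcal E_w$ over unit vectors orthogonal to the constants. Put $\gamma(w)=s-\lambda_2^{\rm RW}$.

Since $\mathbb R^n$ is a subrepresentation of $\mathbb R[S_n]$, we have $\lambda_2^{\rm RW}\le\lambda_2^{\rm IP}$. For the reverse inequality, it suffices to prove

$$\mathcal E_w(f)\ge\gamma(w)\|f\|^2\qquad(f\in V)\tag{$*$}$$

for every nontrivial irreducible $V$. Indeed, by orthogonal decomposition, $(*)$ then holds in every representation without nonzero $S_n$-fixed vectors. The orthogonal complement of the constants in $\mathbb R[S_n]$ is such a representation.

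For a tuple $y=(y_1,\dots,y_n)$ of vectors in a Euclidean space, let

$$\operatorname{Var}_A(y)=\min_z\sum_{i\in A}\|y_i-z\|^2 .$$

This is non-decreasing in $A$. It is unchanged if we add to $y$ a tuple that is constant on $A$. For $A\neq\emptyset$ the minimum is attained at the mean of the $y_i$, $i\in A$. In particular,

$$\operatorname{Var}_{[n]}(y)=\sum_i\|y_i\|^2-\frac1n\Big\|\sum_iy_i\Big\|^2.\tag{1}$$

For $u\in\mathbb R^n$, the projection $P_A$ replaces the coordinates in $A$ by their mean, so $\|u-P_Au\|^2=\operatorname{Var}_A(u)$. Hence $\gamma(w)$ is the largest constant for which

$$\gamma(w)\operatorname{Var}_{[n]}(y)\le\sum_Aw_A\operatorname{Var}_A(y)\tag{2}$$

holds for all $y\in\mathbb R^n$. Summing over coordinates in an orthonormal basis shows that (2) also holds for tuples of vectors.

## 3. Hypergraphs with a common vertex

**Lemma 3.** *Let $V$ be a nontrivial irreducible representation of $S_n$, and let $a\in[n]$. There is a linear map $\Phi\colon V\to V^n$ such that*

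* (i) *$\operatorname{Var}_{[n]}(\Phi f)=\|f\|^2$ for all $f\in V$;*
* (ii) *if $a\in A$ and $f$ is fixed by $S_A$, then $\Phi f$ is constant on $A$.*

*Proof.* Let $t_i$ be the transposition $(a\ i)$ for $i\ne a$, and let $t_a=1$. These are self-adjoint involutions of $V$, and they represent the left cosets of the stabilizer $H$ of $a$. Since $ht_ih^{-1}=t_{h(i)}$ for $h\in H$, the self-adjoint operator

$$X=t_1+\dots+t_n$$

commutes with $H$. If $X$ is invertible on $V$, let $Q=X^{-1}$. Otherwise let $Q$ be the orthogonal projection onto $\ker X$. In both cases $Q$ is nonzero, is self-adjoint and commutes with $H$, and $QX$ is a scalar $\varepsilon\in\{0,1\}$. Define

$$\Phi f=(Qt_1f,\dots,Qt_nf).$$

Property (ii) holds because $t_i\in S_A$ whenever $a,i\in A$.

Since $Q$ commutes with $H$,

$$\sum_it_iQ^2t_i=\frac1{|H|}\sum_{g\in S_n}gQ^2g^{-1}.$$

This operator is self-adjoint and commutes with $S_n$, so it is a scalar $\kappa$. Thus $\sum_i\|Qt_if\|^2=\kappa\|f\|^2$. Also $\sum_iQt_if=QXf=\varepsilon f$. By (1),

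$$\operatorname{Var}_{[n]}(\Phi f)=c\,\|f\|^2,\qquad\text{where } c=\kappa-\varepsilon/n .$$

In particular $c\ge0$. Suppose that $c=0$. Then every $\Phi f$ is constant, so $Qt_i=Qt_a=Q$ for all $i$. Taking adjoints gives $t_iQ=Q$. The $t_i$ generate $S_n$, so the range of $Q$ is a nonzero space of $S_n$-fixed vectors. This is impossible, since $V$ is nontrivial and irreducible. Hence $c>0$, and dividing $\Phi$ by $\sqrt c$ gives (i). ∎

*Proof of Theorem 2.* Let $a$ lie in every hyperedge. Take $V$ and $\Phi$ as in Lemma 3, and let $f\in V$. For each hyperedge $A$, the tuple $\Phi P_Af$ is constant on $A$ by (ii). Therefore

$$\operatorname{Var}_A(\Phi f)=\operatorname{Var}_A\big(\Phi(f-P_Af)\big)\le\operatorname{Var}_{[n]}\big(\Phi(f-P_Af)\big)=\|f-P_Af\|^2,$$

where the last step is (i). Now apply (2) to $y=\Phi f$:

$$\gamma(w)\|f\|^2=\gamma(w)\operatorname{Var}_{[n]}(\Phi f)\le\sum_Aw_A\operatorname{Var}_A(\Phi f)\le\mathcal E_w(f).$$

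This is $(*)$. ∎

Taking $a\in B$ proves Theorem 1 whenever $B\neq\emptyset$.

## 4. The case $B=\emptyset$

This section is independent of Section 3. The induction is due to Caputo, Liggett and Richthammer [3] and to Dieker [6], building on Handjani and Jungreis [7]. The proof of the octopus inequality follows the squaring argument of [3, 5]. It is organized around projections and a trace computation, as in [8].

Write $t_{ij}=(i\ j)$. Inequalities between self-adjoint operators are meant as inequalities of quadratic forms. We use one classical fact: the real irreducible representations of the alternating group on five points have dimensions $1,3,3,4,5$.

**Lemma 4** (octopus inequality [3]). *Let $x_1,\dots,x_{n-1}\ge0$ and $C=\sum_{i<n}x_i$. In every representation of $S_n$,*

$$\sum_{i<j<n}x_ix_j(1-t_{ij})\le C\sum_{i<n}x_i(1-t_{in}).$$

*Proof.* Put $x_n=-C$, so that $\sum_{i\le n}x_i=0$, and write $x_I=\prod_{i\in I}x_i$. Let

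$$T=\sum_{i<j\le n}x_ix_jt_{ij},\qquad\theta=\sum_{i<j\le n}x_ix_j=-\frac12\sum_{i\le n}x_i^2\le0 .$$

The lemma says that $T\ge\theta$. Since $\theta\le 0$, it suffices to prove $T^2\le\theta^2$.

Below, $I$ ranges over 3-element subsets and $J$ over 4-element subsets of $[n]$. Let $\mathrm{Alt}_J$ be the alternating group on $J$. It consists of the Klein four-group $K_J$, which is a normal subgroup, and eight 3-cycles. The operator

$$\Pi_J=\frac14\sum_{g\in K_J}g-\frac1{12}\sum_{g\in\mathrm{Alt}_J}g$$

is the orthogonal projection onto the $K_J$-fixed vectors that are orthogonal to all $\mathrm{Alt}_J$-fixed vectors.

*Step 1: squaring.* We have

$$T^2-\theta^2=\sum_{i<j}\sum_{k<l}x_ix_jx_kx_l\,(t_{ij}t_{kl}-1).$$

The terms with $t_{ij}=t_{kl}$ vanish. The remaining products $g=t_{ij}t_{kl}$ are of two kinds.

* A double transposition $g$ with support $J$ arises twice, so $g-1$ has coefficient $2x_J$.
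* A 3-cycle $g$ with support $I$ arises three times, once for each choice of the point shared by the two transpositions. So $g-1$ has coefficient $x_I\sum_{i\in I}x_i=-x_I\sum_{l\notin I}x_l=-\sum_{J\supset I}x_J$.

Hence

$$T^2-\theta^2=\sum_Jx_J\Big(2\sum_{g\in K_J}(g-1)-\sum_{g\in\mathrm{Alt}_J\setminus K_J}(g-1)\Big)=12\sum_Jx_J\Pi_J.\tag{3}$$

*Step 2: five points.* We claim that for $J\subseteq[n-1]$,

$$\Pi_J\le\sum_{I\subset J}\Pi_{I\cup\{n\}}.\tag{4}$$

Let $Y=J\cup\{n\}$, and let $\Sigma$ be the sum of the five projections $\Pi_{Y\setminus\{l\}}$, $l\in Y$. The claim is that $2\Pi_J\le\Sigma$. It suffices to check this in each real irreducible representation $W$ of the alternating group on $Y$.

Conjugation by this group permutes the five projections transitively. So they have a common rank $r$ on $W$, and $\Sigma$ is a scalar. Taking traces, this scalar is $5r/\dim W\ge r$. If $r=0$, both sides of the claim vanish. If $r\ge2$, then $\Sigma\ge2\ge2\Pi_J$.

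The case $r=1$ cannot occur. The range of $\Pi_J$ would be a real line invariant under $\mathrm{Alt}_J$. Every 3-cycle in $\mathrm{Alt}_J$ has odd order, so it would fix this line pointwise, as $K_J$ does. But the range of $\Pi_J$ contains no nonzero $\mathrm{Alt}_J$-fixed vector.

*Step 3: summing.* Multiply (4) by $x_J\ge0$ and sum over $J\subseteq[n-1]$:

$$\sum_{J\not\ni n}x_J\Pi_J\le\sum_{I\not\ni n}x_I\Big(\sum_{l\in[n-1]\setminus I}x_l\Big)\Pi_{I\cup\{n\}}\le C\sum_{I\not\ni n}x_I\Pi_{I\cup\{n\}}=-\sum_{J\ni n}x_J\Pi_J .$$

So the right side of (3) is at most $0$. ∎

*Proof of Theorem 1 for $B=\emptyset$.* Sets of size at most one contribute nothing to the energy. Writing $w_{ij}=w_{\{i,j\}}$, we therefore have

$$\mathcal E_w(f)=\frac12\sum_{i<j}w_{ij}\langle f,(1-t_{ij})f\rangle .$$

We prove $(*)$ by induction on $n$. Let $V$ be a nontrivial irreducible representation of $S_n$.

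Suppose first that $V$ has a nonzero vector $v$ fixed by $S_{n-1}$. This always happens when $n=2$. With $t_{nn}=1$, the map $f\mapsto(\langle f,t_{in}v\rangle)_{i\in[n]}$ is a nonzero equivariant map $V\to\mathbb R^n$. By Schur's lemma it is a multiple of an isometry. Its image is orthogonal to the constants, since $V$ has no nonzero $S_n$-fixed vector. So $(*)$ holds by the definition of $\gamma(w)$.

Now suppose that $V$ has no nonzero $S_{n-1}$-fixed vector. Put $x_i=w_{in}$ and $C=\sum_{i<n}x_i$. Both sides of $(*)$ are continuous in $w$, so we may assume $C>0$. Define a weighted graph on $[n-1]$ by

$$w'_{ij}=w_{ij}+x_ix_j/C .$$

By Lemma 4, and by the induction hypothesis applied to the restriction of $V$ to $S_{n-1}$,

$$\mathcal E_w(f)\ge\mathcal E_{w'}(f)\ge\gamma(w')\|f\|^2 .$$

It remains to show that $\gamma(w')\ge\gamma(w)$. Given $u\in\mathbb R^{n-1}$, extend it to $\mathbb R^n$ by setting $u_n=\frac1C\sum_{i<n}x_iu_i$. The usual formula for a weighted variance gives

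$$\sum_{i<n}x_i(u_i-u_n)^2=\frac1C\sum_{i<j<n}x_ix_j(u_i-u_j)^2 .$$

Together with (2), this yields

$$\mathcal E_{w'}(u)=\mathcal E_w(u)\ge\gamma(w)\operatorname{Var}_{[n]}(u)\ge\gamma(w)\operatorname{Var}_{[n-1]}(u).$$

Hence $\gamma(w')\ge\gamma(w)$. ∎

This completes the proof of Theorem 1.

## 5. Two remarks

**The role of $Q$.** In Lemma 3, the choice $Q=1$ would give variance $n\|f\|^2-\frac1n\|Xf\|^2$, which is in general not a multiple of $\|f\|^2$. Any self-adjoint $Q$ commuting with $H$ keeps the first term of (1) a multiple of $\|f\|^2$. We use this freedom to do the same for the second term. The operator $X-1$ is the classical Jucys–Murphy element, but nothing about its spectrum is needed.

**Why graphs are treated separately.** Lemma 3 fails if the condition $a\in A$ is dropped from (ii). In the two-dimensional irreducible representation of $S_4$, the transpositions $t_{12},t_{34}$ fix one line and $t_{13},t_{24}$ fix another. These lines meet at $60^\circ$. After subtracting means, $\Phi$ would be an isometry sending them to tuples of the forms $(p,p,-p,-p)$ and $(q,-q,q,-q)$. Such tuples are orthogonal, which is a contradiction.
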